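# A short proof that free ℚ-groups are residually torsion-free nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaikin-Zapirain proved Baumslag's conjecture that free ℚ-groups are residually torsion-free nilpotent. He deduced it from two theorems on amalgams inside free pro-$p$ groups, whose proof rests on Lück approximation in characteristic $p$ and on universal division rings of fractions. We give a short proof of all three theorems from classical facts about free Lie algebras, Malcev–Neumann series and Ore localization. We differentiate a shortest relation and observe that one term of the derivative is supported on a coset that no other term meets.

## 1. Introduction

A *ℚ-group* is a group in which every element has a unique $n$th root for every $n\ge1$. Baumslag [1] introduced the free ℚ-groups $F^{\mathbb Q}(X)$ and conjectured that they are residually torsion-free nilpotent. This was settled by Jaikin-Zapirain. The following three results are Theorems 1.1, 1.2 and 5.1 of his paper [8].

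**Theorem A.** *Every free ℚ-group is residually torsion-free nilpotent.*

**Theorem B.** *Let $H_0$ be a finitely generated free group and $\mathbf F$ its pro-$p$ completion. For $i\ge0$ let $H_{i+1}=\langle H_i,B_i\rangle$, where $B_i\le\mathbf F$ is finitely generated abelian and $A_i=H_i\cap B_i$ is a maximal abelian subgroup of $H_i$. Then every canonical map $H_i*_{A_i}B_i\to H_{i+1}$ is an isomorphism.*

**Theorem C.** *Let $H$ be a finitely generated group, strongly embedded in a finitely generated free pro-$p$ group $\mathbf F$. Let $A$ be a maximal abelian subgroup of $H$, and let $B\le\mathbf F$ be a finitely generated abelian group containing $A$. Then $H*_AB\to\langle H,B\rangle$ is an isomorphism, and $\langle H,B\rangle$ is strongly embedded in $\mathbf F$.*

Strong embeddings are defined in Section 7 and are not needed before then.

### Previous proofs

The only proof I know of is that of [8]. Morales [13, Lemma 7.5.5] gave a different argument for one of its steps. The applications to parafree groups in [11] use the technical results of [8] as input.

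### What is new

The contribution of this paper is the proof. All three theorems follow from Theorem 4 below, which has no finite generation hypothesis. The table shows what replaces each part of the original argument.

| Used in [8] | Used here |
|---|---|
| Cohn's universal division rings, Sylvester rank functions, mod-$p$ Lück approximation [9], the universality theorem [10] | The Fox derivative and an explicit ring of series (Sections 3 and 4) |
| Torsion-freeness of quotients of augmentation ideals, proved with profinite modules and induction over open subgroups | A degree count (Proposition 3(b)) |
| Gräter's theorem [5] and Lewin's criterion for amalgams | Distinct cosets are disjoint (Theorem 4) |
| The structure theorem for free ℚ-groups | Zorn's lemma (Section 6) |

No result of [8, 9, 10, 11] is used. The classical facts we need are stated where they first appear.

Several ideas are borrowed. The plan of adjoining one abelian group at a time, while controlling linear algebra over a division ring, is from [8]. Studying Malcev–Neumann series through nilpotent quotients, as in Lemma 2, goes back to Eizenbud and Lichtman [2]. The derivative is Fox's [3], and its reduction modulo a normal subgroup is the idea behind the Magnus embedding.

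**Conventions.** Modules are left modules. A *cocycle* is a map $\eta$ from a group to a module with $\eta(gh)=\eta(g)+g\eta(h)$. The zero set of a cocycle is a subgroup. For any vector $\xi$, the map $g\mapsto(g-1)\xi$ is a cocycle. The theorems are trivial in rank zero, so we assume that the rank $d$ is positive.

## 2. The Magnus group

Let $k$ be a field of characteristic zero. Let $R=k\langle\!\langle y_1,\dots,y_d\rangle\!\rangle$ be the ring of noncommutative power series, and $\mathfrak m$ the ideal of series without constant term. Let $L=\bigoplus_{n\ge1}L_n\subset R$ be the free Lie algebra on the $y_i$, and put $\widehat L=\prod_nL_n$. We use the following textbook facts [14].

* The enveloping algebra $U(L)$ is $k\langle y_1,\dots,y_d\rangle$. The enveloping algebra of any Lie algebra over $k$ is a domain (Poincaré–Birkhoff–Witt).
* Commuting elements of $L$ are linearly dependent, since subalgebras of $L$ are free (Shirshov–Witt).
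* $\Gamma=\exp\widehat L$ is a subgroup of $1+\mathfrak m$ (Baker–Campbell–Hausdorff).
* The elements $x_i=\exp y_i$ freely generate a free group (Magnus).

The group $\Gamma$ is a ℚ-group, because $\exp$ is injective and $(\exp u)^n=\exp(nu)$. Put
$$\Gamma_c=\Gamma\cap(1+\mathfrak m^c)=\exp\Big(\prod_{n\ge c}L_n\Big),\qquad N_c=\Gamma/\Gamma_c .$$
The $\Gamma_c$ form a central series with trivial intersection, and $\Gamma_c/\Gamma_{c+1}\cong(L_c,+)$. So each $N_c$ is torsion-free nilpotent, and $\Gamma$ is residually torsion-free nilpotent.

**Lemma 1.**

(a) *Nilpotent subgroups of $\Gamma$ are abelian.*

(b) *For each $c$ there are a domain $R_c$ and a $k$-algebra homomorphism $\rho_c\colon R\to R_c$, with $\ker\rho_c\subseteq\mathfrak m^c$, that induces an embedding $k[N_c]\subseteq R_c$.*

*Proof.* (a) Suppose that $\exp u$ and $\exp v$ commute, where $u,v\in\widehat L$ are nonzero. Then $u$ and $v$ commute. Their lowest homogeneous components also commute, so they are proportional. For a suitable $\lambda\in k$, the element $v-\lambda u$ therefore has higher order than $u$. It commutes with $u$, so by the same argument it is zero. Thus the centralizer of $\exp u$ is the abelian group $\exp(ku)$. A nontrivial nilpotent group has nontrivial centre, and (a) follows.

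(b) Let $R_c$ be the completion by degree of the graded domain $U(L/L_{\ge c})$. Looking at lowest terms shows that $R_c$ is a domain. The graded map $U(L)\to U(L/L_{\ge c})$ has kernel generated by $L_{\ge c}$. It therefore extends to a map $\rho_c\colon R\to R_c$ with kernel in $\mathfrak m^c$. For $g\in\Gamma$ we have $\rho_c(g)=1$ exactly when $g\in\Gamma_c$, so $N_c\subseteq R_c^\times$.

It remains to see that the elements of $N_c$ are linearly independent. They are exponentials of Lie elements, so they satisfy $\Delta g=g\otimes g$ for the completed coproduct. Suppose $g=\sum\lambda_jg_j$, where the $g_j\in N_c\setminus\{g\}$ are linearly independent. Applying $\Delta$ gives
$$\sum_{i,j}\lambda_i\lambda_j\,g_i\otimes g_j=\sum_j\lambda_j\,g_j\otimes g_j .$$
Hence $\lambda_j^2=\lambda_j$, and $\lambda_i\lambda_j=0$ for $i\ne j$. So $g$ is $0$ or one of the $g_j$, which is absurd. ∎

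## 3. A division ring of series

Let $K$ be any field. For Theorems A and B we only need $K=k$.

Let $N$ be a group with a bi-invariant total order. Neumann's lemma [12, §14] says the following.

**(N1)** If $S,T\subseteq N$ are well ordered, then so is $ST$. Each of its elements is the product of only finitely many pairs $(s,t)\in S\times T$.

**(N2)** If $S$ is well ordered and all its elements are $>1$, then the set of products $s_1\cdots s_n$ ($n\ge0$, $s_i\in S$) is well ordered. Each of its elements is the product of only finitely many such sequences.

Consequently the formal sums $\sum_{g\in N}\lambda_gg$, with $\lambda_g\in K$ and well-ordered support, form a division ring $K((N))$, the *Malcev–Neumann ring*. If the support of $u$ consists of elements $>1$, then $(1-u)^{-1}=\sum_{n\ge0}u^n$.

Order each torsion-free abelian group $\Gamma_c/\Gamma_{c+1}$. Call $g\in\Gamma_c\setminus\Gamma_{c+1}$ positive if its class is positive. Since the series is central, this defines bi-invariant orders on $\Gamma$ and on every $N_c$, and the maps $\Gamma\to N_c$ preserve $\le$.

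Let $E_c$ be the set of series in $K((\Gamma))$ whose support meets every coset of $\Gamma_c$ in a finite set. Summing coefficients over cosets gives an additive map
$$\pi_c\colon E_c\to K((N_c))$$
that extends the natural map $K[\Gamma]\to K[N_c]$. Clearly $E_c\subseteq E_{c+1}$. Put $E=E(K)=\bigcup_cE_c$.

**Lemma 2.** *Each $E_c$ is a ring, each $\pi_c$ is a ring homomorphism, and $E$ is a division ring.*

*Proof.* Let $f,f'\in E_c$. The images of their supports in $N_c$ are well ordered, and the fibres are finite. By (N1) in $N_c$, only finitely many pairs in $\operatorname{supp}f\times\operatorname{supp}f'$ have their product in a given coset of $\Gamma_c$. Hence $ff'\in E_c$ and $\pi_c(ff')=\pi_c(f)\pi_c(f')$.

Now let $0\ne f\in E_c$. After dividing by its least term, we may assume that $f=1-u$, where $\operatorname{supp}u$ consists of elements $>1$. The set $\operatorname{supp}u\cap\Gamma_c$ is finite and does not contain $1$, so we can make it empty by increasing $c$. Then the image of $\operatorname{supp}u$ in $N_c$ consists of elements $>1$. By (N2) in $N_c$, only finitely many finite sequences in $\operatorname{supp}u$ have their product in a given coset of $\Gamma_c$. Hence $f^{-1}=\sum u^n\in E_c$. ∎

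For $H\le\Gamma$, put $E_H=E\cap K((H))$. This is a division ring containing $K[H]$.

We also need Ore localization [4, Chapters 6 and 10]. Any two elements of the domain $K[N_c]$ lie in the group algebra of a finitely generated nilpotent group. That algebra is Noetherian [6], and Noetherian domains are Ore. So $K[N_c]$ is an Ore domain, and its division ring of fractions $O$ lies in $K((N_c))$. A torsion-free $K[N_c]$-module $M$ embeds in $O\otimes_{K[N_c]}M$. Extending scalars from $O$, we get
$$M\hookrightarrow K((N_c))\otimes_{K[N_c]}M\qquad\text{for every torsion-free }K[N_c]\text{-module }M. \tag{1}$$

## 4. The Fox cocycle

In Sections 4–6 we take $K=k$.

**Proposition 3.** *There are an $E$-vector space $V$ and a cocycle $\delta\colon\Gamma\to V$, where $\Gamma$ acts through $\Gamma\subset E$, with the following properties.*

(a) *The vectors $e_i=\delta(x_i)$, $1\le i\le d$, are linearly independent over $E$.*

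(b) *For every $\xi\in V$, the subgroup $\{g\in\Gamma:\delta(g)=(g-1)\xi\}$ is abelian.*

*Proof.* Sorting monomials by their last letter shows that $\mathfrak m$ is a free $R$-module on the $y_i$. It is also free on the $x_i-1$, which are unit multiples of the $y_i$. So each $g\in\Gamma$ has a unique expression
$$g-1=\sum_{i=1}^d\partial_i(g)\,(x_i-1),\qquad \partial_i(g)\in R. \tag{2}$$
Since $gh-1=(g-1)+g(h-1)$, the map $\partial=(\partial_1,\dots,\partial_d)\colon\Gamma\to R^d$ is a cocycle.

By Lemma 1(b), $R_c$ is a torsion-free $k[N_c]$-module. So (1) gives an inclusion
$$R_c^d\subseteq V_c:=\big(k((N_c))\otimes_{k[N_c]}R_c\big)^d .$$
Let $\delta_c=\rho_c\circ\partial\colon\Gamma\to V_c$.

Let $V$ be the group of sequences $(v_c)$ with $v_c\in V_c$, where two sequences are identified if they agree for all large $c$. For $f\in E$, the element $\pi_c(f)$ is defined for all large $c$. By Lemma 2, the rule $f\cdot(v_c)=(\pi_c(f)v_c)$ makes $V$ an $E$-vector space. The map $\delta(g)=(\delta_c(g))_c$ is a cocycle.

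(a) The space $V$ is a direct sum of $d$ coordinate subspaces, and $e_i$ is a nonzero vector in the $i$th one.

(b) Let $\xi=(\xi_c)$. Let $g,h$ lie in the subgroup in question, and put $S=\langle g,h\rangle$. There is $c_0$ such that
$$\delta_c(s)=(s-1)\xi_c\qquad\text{for all }c\ge c_0$$
when $s=g$ or $s=h$. Both sides are cocycles, so this holds for all $s\in S$.

Suppose that $s\in S\cap\Gamma_c$ with $c\ge c_0$. Then $s$ acts trivially on $V_c$, so $\delta_c(s)=0$. Hence every $\partial_i(s)$ lies in $\ker\rho_c\subseteq\mathfrak m^c$, and (2) gives $s\in\Gamma_{c+1}$. Repeating the argument gives $s=1$.

Thus $S$ embeds in the nilpotent group $N_{c_0}$. By Lemma 1(a), $S$ is abelian. ∎

## 5. The amalgam theorem

For $H\le\Gamma$ put
$$V_H=E_He_1\oplus\dots\oplus E_He_d .$$
Call $H$ **tame** if $\delta(H)\subseteq V_H$. Informally, the derivatives of elements of $H$ are series supported on $H$.

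Since $V_H$ is an $H$-module, it suffices to check this condition on generators of $H$. In particular, $\langle x_1,\dots,x_d\rangle$ is tame. The union of a chain of tame subgroups is also tame.

Define the *support* of a vector $\sum f_ie_i\in V_\Gamma$ to be $\bigcup_i\operatorname{supp}f_i$. This is well defined by Proposition 3(a). Vectors in $gV_H$ have support in the coset $gH$.

**Theorem 4.** *Let $H\le\Gamma$ be a nontrivial tame subgroup and $A$ a maximal abelian subgroup of $H$. Let $B\le\Gamma$ be an abelian group containing $A$. Then $G=\langle H,B\rangle$ is tame, and $H*_AB\to G$ is an isomorphism.*

*Proof.* Choose $1\ne a\in A$ and put
$$\xi=(a-1)^{-1}\delta(a)\in V_H,\qquad \eta(g)=\delta(g)-(g-1)\xi .$$
Then $\eta$ is a cocycle with $\eta(a)=0$ and $\eta(H)\subseteq V_H$.

For $b\in B$, the equality $\eta(ab)=\eta(ba)$ reads $(a-1)\eta(b)=0$. So **$\eta$ vanishes on $B$**. This says that $\delta(b)=(b-1)\xi\in V_G$, and hence $G$ is tame.

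By Proposition 3(b), the zero set of $\eta$ is an abelian group. It contains $A$, so by maximality it meets $H$ exactly in $A$. Thus **$\eta(h)\ne0$ for $h\in H\setminus A$**. In particular, $H\cap B=A$.

We claim that no product
$$w=b_1h_1b_2\cdots h_{n-1}b_n\qquad(n\ge1,\ \ b_i\in B\setminus A,\ \ h_i\in H\setminus A) \tag{3}$$
lies in $H$. Suppose that one does, and take $n$ minimal. Then $n\ge2$, because $H\cap B=A$. Put $g_i=b_1h_1\cdots h_{i-1}b_i$. Since $\eta$ vanishes on $B$, the cocycle rule gives
$$\eta(w)=g_1\eta(h_1)+g_2\eta(h_2)+\dots+g_{n-1}\eta(h_{n-1}). \tag{4}$$

The left side is supported in $H$, and the $i$th term on the right is supported in $g_iH$. We have $g_1H\ne H$, because $g_1=b_1\notin H$. For $2\le i\le n-1$ we have $g_1H\ne g_iH$, because
$$g_1^{-1}g_i=h_1\,(b_2h_2\cdots b_i)\notin H$$
by the minimality of $n$. So the nonzero term $g_1\eta(h_1)$ is supported on a coset that no other term of (4) meets. This contradiction proves the claim.

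Every element of $H*_AB$ outside the factor $H$ can be written as $hwh'$, with $h,h'\in H$ and $w$ as in (3). By the claim, its image in $G$ is not in $H$, so it is nontrivial. The map is injective on the factor $H$ and is onto, so it is an isomorphism. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** Every element of $F^{\mathbb Q}(X)$ lies in a retract $F^{\mathbb Q}(X_0)$ with $X_0\subseteq X$ finite. So we may assume that $|X|=d$ is finite. Take $k=\mathbb Q$. Let $\varphi\colon F^{\mathbb Q}(X)\to\Gamma$ be the homomorphism that sends the elements of $X$ to $x_1,\dots,x_d$. It suffices to show that $\varphi$ is injective.

Consider the subgroups $H\le F^{\mathbb Q}(X)$ containing $X$ such that $\varphi|_H$ is injective and $\varphi(H)$ is tame. The subgroup $\langle X\rangle$ is one of them, by Magnus's theorem. The family is closed under unions of chains, so it has a maximal member $H$.

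Let $1\ne a\in H$, and choose a maximal abelian subgroup $A$ of $H$ containing $a$. Put
$$B=\{b\in F^{\mathbb Q}(X): b^n\in A\text{ for some }n\ge1\}.$$
In a ℚ-group, if $g$ commutes with $b^n$ then it commutes with $b$, since $(gbg^{-1})^n=b^n$. Applying this twice shows that any two elements of $B$ commute. So $B$ is an abelian subgroup. It is torsion-free and $B/A$ is torsion, so $\varphi$, being injective on $A$, is injective on $B$.

By Theorem 4, the group $\varphi(\langle H,B\rangle)$ is tame and the composite
$$H*_AB\twoheadrightarrow\langle H,B\rangle\xrightarrow{\ \varphi\ }\Gamma$$
is injective. Hence $\varphi$ is injective on $\langle H,B\rangle$, and the maximality of $H$ gives $B\le H$.

Thus $H$ contains $X$ and all roots of its own elements. Therefore $H=F^{\mathbb Q}(X)$. ∎

For the pro-$p$ statements, take $k=\mathbb Q_p$ and put $t_i=x_i-1$, so that $R=\mathbb Q_p\langle\!\langle t_1,\dots,t_d\rangle\!\rangle$. Let $\mathbf F$ be a free pro-$p$ group with a chosen basis of $d$ elements. By Lazard's theorem [15, I.1.5], sending this basis to $1+t_1,\dots,1+t_d$ defines a continuous embedding of $\mathbf F$ into the units of $\mathbb Z_p\langle\!\langle t_1,\dots,t_d\rangle\!\rangle$.

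The group $\Gamma$ is closed in the topology of coefficientwise $p$-adic convergence, because $\log$ is continuous and $\widehat L$ is closed. So we may regard
$$\mathbf F\le\Gamma,\quad\text{with the chosen basis equal to }x_1,\dots,x_d. \tag{5}$$

**Proof of Theorem B.** Use a basis of $H_0$ in (5). Then $H_0=\langle x_1,\dots,x_d\rangle$ is tame. By induction and Theorem 4, every $H_i$ is tame and every map $H_i*_{A_i}B_i\to H_{i+1}$ is an isomorphism. ∎

## 7. Strong embeddings

Let $I_K(H)$ denote the augmentation ideal of $K[H]$. Let $\mathbf F$ be free pro-$p$ of rank $d$. Following [8, §3.1 and Definition 3.8], a finitely generated subgroup $H\le\mathbf F$ is *strongly embedded* if it is dense and
$$\dim_D\big(D\otimes_{\mathbb F_p[H]}I_{\mathbb F_p}(H)\big)=d .$$
Here $D$ is the division subring of $\mathbb F_p((H))$ generated by $\mathbb F_p[H]$. Any bi-invariant order on $H$ may be used in this definition, since $D$ does not depend on the order [7].

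Keep $k=\mathbb Q_p$. For a finitely generated $H\le\Gamma$ and a field $K$, put
$$r_K(H)=\dim_{E(K)}\big(E(K)\otimes_{K[H]}I_K(H)\big).$$
This number is unchanged if $E(K)$ is replaced by any division subring containing $K[H]$, such as $E_H$ or, when $K=\mathbb F_p$, the ring $D$. So, under (5), a finitely generated dense subgroup $H\le\mathbf F$ is strongly embedded exactly when $r_{\mathbb F_p}(H)=d$.

**Lemma 5.** *Let $H\le\Gamma$ be finitely generated and contain $x_1,\dots,x_d$. Then*
$$d\le r_k(H)\le r_{\mathbb F_p}(H).$$
*If $r_k(H)=d$, then $H$ is tame.*

*Proof.* First take $K=k$. Since $\delta$ is a cocycle, there is an $E_H$-linear map
$$E_H\otimes_{k[H]}I_k(H)\to V,\qquad 1\otimes(h-1)\mapsto\delta(h).$$
Its image contains the $d$-dimensional space $V_H$. Hence $r_k(H)\ge d$. If equality holds, the image is $V_H$, so $H$ is tame.

For the second inequality, write $I_{\mathbb Z}(H)=\mathbb Z[H]^n/M$. Then $r_K(H)$ is $n$ minus the dimension of the span of the image of $M$ in $E(K)^n$. So it suffices to prove the following: if a finite matrix $T$ over $\mathbb Z[H]$ has independent rows over $E(\mathbb F_p)$, then it has independent rows over $E(k)$.

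Let $T_c$ be the image of $T$ over $\mathbb Z[N_c]$. The matrix $T$ has a right inverse over $E(\mathbb F_p)$. Applying $\pi_c$ shows that, for all large $c$, the reduction of $T_c$ modulo $p$ has a right inverse over $\mathbb F_p((N_c))$.

Suppose that $\lambda T=0$ for a nonzero row $\lambda$ over $E(k)$. We may assume that some entry of $\lambda$ is $1$. Applying $\pi_c$ for large $c$ shows that the rows of $T_c$ are dependent over $k((N_c))$. They are then dependent over the Ore division ring of $\mathbb Q[N_c]$, since this division subring contains their entries.

Clearing denominators gives a nonzero row $\mu$ over $\mathbb Z[N_c]$ with $\mu T_c=0$. After dividing by a power of $p$, we may assume that $\mu\not\equiv0\pmod p$. This contradicts the existence of the right inverse. ∎

**Proof of Theorem C.** Since $H$ is dense, it maps onto the Frattini quotient of $\mathbf F$, and so it contains a basis of $\mathbf F$. Use this basis in (5). We have $r_{\mathbb F_p}(H)=d$, so $H$ is tame by Lemma 5. By Theorem 4, the map $H*_AB\to G=\langle H,B\rangle$ is an isomorphism.

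The group $G$ is finitely generated and dense, and $r_{\mathbb F_p}(G)\ge d$ by Lemma 5. For the reverse inequality, note that $E(\mathbb F_p)\otimes_{\mathbb F_p[G]}I_{\mathbb F_p}(G)$ is spanned by the vectors $1\otimes(g-1)$ with $g\in H\cup B$. Fix $1\ne a\in A$. For $b\in B$ we have $(a-1)(b-1)=(b-1)(a-1)$, and therefore
$$1\otimes(b-1)=(a-1)^{-1}(b-1)\otimes(a-1).$$
So the vectors with $g\in H$ already span, and the space is a quotient of $E(\mathbb F_p)\otimes_{\mathbb F_p[H]}I_{\mathbb F_p}(H)$. Hence $r_{\mathbb F_p}(G)\le r_{\mathbb F_p}(H)=d$, and $G$ is strongly embedded. ∎

**Remark.** The introduction of [8] leaves open whether $H*_AB\to\langle H,B\rangle$ is injective for every finitely generated $H\le\mathbf F$. It is not, so some hypothesis such as tameness is needed.

Let $\mathbf F$ have basis $x,y$. Put $b=x^\alpha$ with $\alpha\in\mathbb Z_p\setminus\mathbb Q$, and let $B=\langle x,b\rangle$. By Theorem B, $G=\langle x,y,b\rangle$ is the free product $B*\langle y\rangle$. Put $z=byb^{-1}$ and $H=\langle x,y,z\rangle$. The retraction $G\to B$ that kills $y$ shows that $H\cap B=\langle x\rangle$. Since $B$ is the centralizer of $x$ in $G$, the group $A=\langle x\rangle$ is maximal abelian in $H$. The word $b\,y\,b^{-1}z^{-1}$ is reduced in $H*_AB$ but trivial in $G$.
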